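\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mass}{\mathfrak M}
\newcommand{\En}{\mathcal H}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[The 2d Higgs--Yukawa system]{Global well-posedness of the 2d Higgs--Yukawa system for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Dirac field coupled to self-interacting scalar fields in two space dimensions is globally well-posed in the energy space, for data of any size, and that smooth data have global smooth solutions. The scalar potential may be any nonnegative smooth function vanishing at the origin, of polynomial or subcritical exponential growth. The conserved energy of this system has no sign, and earlier global results for arbitrary data required the scalar equation to be linear in the scalar field. The main step is an almost linear bound for the scalar density of the spinor in terms of the energy norm of the scalar field. It rests on a bilinear $L^2$ null form estimate that is uniform in the mass term. The resulting a priori bound does not depend on the potential, so we also obtain global weak solutions of the nonlinear sigma model with Yukawa coupling.
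\end{abstract}

\maketitle

\section{Introduction}\label{A}

We consider the Cauchy problem on $\R^{1+2}$ for the Higgs--Yukawa system
\begin{equation}\label{HY}
\left\{
\begin{aligned}
  i\partial_t\psi &= -i\alpha\cdot\nabla\psi + M(\phi)\psi,
  \\
  \square\phi + V'(\phi) &= F, \qquad F_a = -\ip{\partial_aM(\phi)\psi}{\psi} \quad (1\le a\le n).
\end{aligned}
\right.
\end{equation}
The unknowns are a spinor $\psi(t,x)\in\C^d$ and a scalar multiplet $\phi(t,x)\in\R^n$, and $\square=\partial_t^2-\Delta$. The Hermitian matrices $\alpha^1,\alpha^2$ satisfy $\alpha^j\alpha^k+\alpha^k\alpha^j=2\delta^{jk}$. The coupling $M$ takes values in the space of \emph{mass matrices}
$$
  \Mass=\left\{\beta\in\C^{d\times d}\colon \beta^*=\beta,\;\; \beta\alpha^j=-\alpha^j\beta \text{ for } j=1,2\right\}.
$$
Throughout, $V\colon\R^n\to\R$ and $M\colon\R^n\to\Mass$ are smooth, and
\begin{equation}\label{Standing}
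  V\ge0=V(0), \qquad \sup\abs{M'}<\infty.
\end{equation}
Any potential that attains its infimum can be normalized in this way, by translating $\phi$ and subtracting a constant.

The basic example is $M(\phi)=g\phi\beta$ with the double well $V(\phi)=(\phi^2-1)^2$. Affine couplings and quartic potentials also give the Friedberg--Lee bag model and the linear sigma model. Since $d$ is arbitrary, \eqref{HY} includes the solutions of these models on $\R^{1+3}$ that are independent of one space variable, with scalar or pseudoscalar coupling.

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$, and omit $p$ when $p=2$. Solutions of \eqref{HY} conserve the charge $\norm{\psi}^2$ and the total energy
$$
  E+\int\ip{(-i\alpha\cdot\nabla+M(\phi))\psi}{\psi}\,dx,
  \qquad
  E=\int\Bigl(\frac12\abs{\partial_t\phi}^2+\frac12\abs{\nabla\phi}^2+V(\phi)\Bigr)dx.
$$
The spinor part is unbounded below at fixed charge. These laws therefore do not prevent the spinor from supplying infinite energy to the scalar field in finite time.

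For quadratic $V$ and affine $M$, \eqref{HY} is the Dirac--Klein--Gordon system. In one space dimension it has global solutions by \cite{Chadam}; see also \cite{B00}. In two dimensions the local theory was developed in \cite{B01,DFS2}. Gr\"unrock and Pecher \cite{GP} proved global well-posedness for all data in $L^2\times H^{1/2}\times H^{-1/2}$, and this is the closest predecessor of our result. Unconditional uniqueness was added in \cite{ST}, and the Maxwell--Dirac system was treated in \cite{DS}. More recent work concerns the asymptotics of small solutions \cite{DW,BB}, or large solutions in 3d whose spinor is small \cite{CDLZ} or nearly satisfies an algebraic constraint \cite{CH}. To our knowledge, global existence for arbitrary data has been open in two dimensions for every superquadratic potential, including $\phi^4$.

The proof in \cite{GP} follows a scheme of Colliander, Holmer and Tzirakis \cite{CHT}. It uses that the free scalar field preserves its $H^{1/2}\times H^{-1/2}$ norm, and that the charge controls the increment of this norm over a local existence interval. A self-interacting field does not preserve that norm. The available quantity is $E$, and to control it one has to estimate $F$ in $L^1_tL^2_x$, half a derivative above the level used in \cite{GP}. Moreover, the estimate must be almost linear in $\sqrt E$ for Gronwall's inequality to apply. We prove such an estimate. Roughly, if $\lambda(t)$ is an increasing majorant of $\sqrt{E(t)}$, then for $\beta\in\Mass$
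\begin{equation}\label{Rough}
  \int_0^t\norm{\ip{\beta\psi}{\psi}}\,ds
  \lesssim \lambda(0)\log\lambda(t)+\int_0^t\lambda\log\lambda\,ds.
\end{equation}

To prove \eqref{Rough} we square the Dirac equation. This produces a null form and a squared mass. The null form is estimated pointwise, by pairing the flux of one field through light cones with the $L^2$ norm of the other. The mass has effective size $\mu=\lambda\sqrt{\log\lambda}$. At frequency $N$ its effect is to thicken the null cone to width $\mu^2/N$, and we estimate its contribution by a bilinear $L^2$ inequality at exactly this thickness.

Several ingredients are adapted from earlier work. Pointwise bounds by fluxes through cones go back to Eardley and Moncrief \cite{EM}; see also \cite{GS} for two dimensions and \cite{B00} for the flux of charge. The null structure of the squared Dirac equation was used in \cite{B01}, and we express it through the projections of \cite{DFS}. Our weighted flux inequalities are versions of the ghost weight estimate \cite{Alinhac}. The thickening is implemented by a damping factor, which plays the role of the frequency dependent time intervals in \cite{BGT}. Bilinear $L^2$ null form estimates originate in \cite{KM}, and physical space approaches to them can be found in \cite{KRT,Li}.

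We now fix notation and recall two standard lemmas. We write $X\lesssim Y$ for $X\le CY$; the dependence of $C$ is specified in each statement. The letter $N$ ranges over $1,2,4,\dots$, and $1=\sum_NP_N$ is a smooth radial Littlewood--Paley decomposition. For $N\ge2$ the symbol of $P_N$ is a fixed function of $\abs\xi/N$, supported in $N/2\le\abs\xi\le2N$.

\begin{lemma}\label{Strichartz}
Let $\sigma\in\R$ and $0<T\le1$. Then on $[0,T]\times\R^2$, with a constant depending only on $\sigma$,
\begin{multline*}
  \norm{u}_{L^\infty H^\sigma}+\norm{\partial_tu}_{L^\infty H^{\sigma-1}}
  +\sup_NN^{\sigma-3/8}\norm{P_Nu}_{L^8L^4}
  \\
  \lesssim\norm{u(0)}_{H^\sigma}+\norm{\partial_tu(0)}_{H^{\sigma-1}}+\norm{\square u}_{L^1H^{\sigma-1}}.
\end{multline*}
\end{lemma}

This combines the energy inequality with the Strichartz estimate for the pair $(8,4)$; see \cite{GV}.

\begin{lemma}\label{Sobolev}
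On $\R^2$ we have $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1/2}$. Moreover, $\norm{f}_p\lesssim\sqrt p\,\norm{f}_{H^1}$ uniformly in $2\le p<\infty$.
\end{lemma}

A function on $[0,T]\times\R^2$ is called \emph{regular} if it belongs to $C^\infty([0,T];H^k)$ for every $k$. For a unit vector $v\in\R^2$ we set $\Pi(v)=\frac12(1+\alpha\cdot v)$. Then $\Pi(v)$ and $\Pi(-v)$ are complementary orthogonal projections, and
\begin{equation}\label{Flip}
  \Pi(v)\beta=\beta\,\Pi(-v)\qquad(\beta\in\Mass).
\end{equation}
Finally, $\Pi_\pm$ is the Fourier multiplier with symbol $\Pi(\pm\xi/\abs\xi)$, and $U_\pm(t)=e^{\mp it\abs D}$. Thus $-i\alpha\cdot\nabla\,\Pi_\pm=\pm\abs D\Pi_\pm$.

\section{Main results}\label{B}

Let $\En=H^{1/2}\times H^1\times L^2$ be the energy space for $(\psi,\phi,\partial_t\phi)$.

\begin{theorem}\label{Main}
In addition to \eqref{Standing}, assume that $M''$ is bounded and that
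\begin{equation}\label{Growth}
  \abs{V''(z)}\le C_\varepsilon e^{\varepsilon\abs z^2}\qquad\text{for every $\varepsilon>0$}.
\end{equation}
\begin{enumerate}
\item For all data in $\En$, the system \eqref{HY} has a unique solution with $(\psi,\phi,\partial_t\phi)\in C(\R;\En)$. It satisfies
$$
  \norm{(\psi,\phi,\partial_t\phi)(t)}_\En\le\exp\bigl(Ce^{C\abs t}\bigr),
$$
where $C$ depends on the data only through their norm. For each $T$, the solution map is Lipschitz from bounded subsets of $\En$ to $C([-T,T];\En)$.
\item For all data in $C^\infty(\R^2)$, with no condition at infinity, \eqref{HY} has a unique solution in $C^\infty(\R^{1+2})$.
\end{enumerate}
\end{theorem}

The proof is given in section \ref{F}. Part (2) covers periodic data, vortices and domain walls.

Neither the lower bound on $V$ nor the growth restriction on $M$ can simply be omitted. For $V=-\phi^4$, spatially constant solutions with $\psi=0$ satisfy $\phi''=4\phi^3$, which has solutions that blow up. The same equation arises for $V=0$ and $M=\phi^4\beta$, if $\psi$ is a spatially constant unit spinor with $\beta\psi=-\psi$. We do not treat the critical growth $V\sim e^{\abs z^2}$, for which the uncoupled equation was solved in \cite{Struwe}.

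\subsection{An energy bound independent of the potential}

Set
$$
  R(t)=3+\norm{\psi(t)}_{H^{1/2}}+\norm{\phi(t)}+\sqrt{2E(t)}.
$$
The a priori estimate behind Theorem \ref{Main} uses no growth condition on $V$.

\begin{theorem}\label{Energy}
Assume \eqref{Standing}, and let $(\psi,\phi)$ be a regular solution of \eqref{HY} on $[0,T]$ with $\norm{\psi(0)}\le Q$. Then
$$
  \log R(t)\le A^{t+1}\log R(0)\qquad(0\le t\le T),
$$
where $A$ depends only on $d$, $n$, $Q$, $\abs{M(0)}$ and $\sup\abs{M'}$.
\end{theorem}

This is proved in section \ref{E}.

\subsection{The density estimate}

Theorem \ref{Energy} follows from a result on the linear equation
\begin{equation}\label{Dirac}
  i\partial_t\psi=-i\alpha\cdot\nabla\psi+m\psi,\qquad m=m_0+\widetilde m(t,x),
\end{equation}
where $m_0\in\Mass$ is constant and $\widetilde m$ is regular with values in $\Mass$.

To measure fluxes through light cones we use the following terms. A \emph{cone function} is a function $q(y)=\pm\abs{y-x}$, for some $x\in\R^2$ and some sign. The level sets of $q(y)-s$ are then forward or backward light cones, and $\nabla q$ is the velocity of their generators. A \emph{weight} is a continuous, nonnegative function $h\in L^1(\R)$.

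\begin{theorem}\label{Density}
Let $0<T\le1$, and let $\psi$ be a regular solution of \eqref{Dirac} on $[0,T]$ with $\norm{\psi(0)}\le Q$. Let $\lambda\colon[0,T]\to[3,\infty)$ be continuous and nondecreasing, with $\norm{\psi(0)}_{H^{1/2}}\le\lambda(0)$. Assume that
\begin{gather}
  \label{Hyp1}
  \abs{m_0}+\norm{\widetilde m(t)}_{H^1}+\norm{\partial_tm(t)}\le\lambda(t),
  \\
  \label{Hyp2}
  \int_0^t\!\!\int h(q(y)-s)\abs{\nabla m+\nabla q\,\partial_sm}^2dy\,ds\le\lambda(t)^2\norm h_{L^1}
\end{gather}
for all $t\in[0,T]$, all cone functions $q$ and all weights $h$. Then for $t\in[0,T]$ and $\beta\in\Mass$ with $\abs\beta\le1$,
\begin{gather}
  \label{Poly}
  \norm{\psi(t)}_{H^{1/2}}\lesssim\lambda(t)^{10},
  \\
  \label{Dens}
  \int_0^t\norm{\ip{\beta\psi}{\psi}(s)}\,ds\lesssim\lambda(0)\log\lambda(t)+\int_0^t\lambda(s)\log\lambda(s)\,ds.
\end{gather}
The constants depend only on $d$ and $Q$.
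\end{theorem}

The proof occupies section \ref{D}.

\subsection{A bilinear estimate uniform in the mass}

In the next estimate only one factor is a free wave. The other solves \eqref{Dirac}, and no norm of $m$ appears on the right.

\begin{theorem}\label{Bilinear}
Let $\psi$ be a regular solution of \eqref{Dirac} on $[0,T]$, and let $\beta\in\Mass$ with $\abs\beta\le1$. If $f=\Pi_\pm f\in L^2$ has Fourier support in $N/2\le\abs\xi\le2N$, then
$$
  \norm{\ip{\beta\psi(t)}{U_\pm(t)f}}_{L^2([0,T]\times\R^2)}\lesssim N^{1/2}\norm{\psi(0)}\norm f,
$$
with a constant depending only on $d$.
\end{theorem}

We prove this in section \ref{C}. The proof uses the following description of the free kernel, which is established in section \ref{H}.

\begin{lemma}\label{Kernel}
Let $\chi\in C_c^\infty(0,\infty)$ be real, and set
$$
  k_\pm(t,x)=\int e^{i(x\cdot\xi\mp t\abs\xi)}\chi(\abs\xi)\,\Pi(\pm\xi/\abs\xi)\,d\xi.
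$$
For $t\ge0$, $x\ne0$ and $v=x/\abs x$ we have $k_\pm=a_\pm\Pi(v)+b_\pm\Pi(-v)$, where the scalars $a_\pm,b_\pm$ satisfy
$$
  \abs{a_\pm}+(1+t)\abs{b_\pm}\le C_\chi(1+t)^{-1/2}\bigl(1+\bigl|\abs x-t\bigr|\bigr)^{-2}.
$$
\end{lemma}

\subsection{The nonlinear sigma model}

Since Theorem \ref{Energy} is uniform in $V$, we may let the potential confine $\phi$ to the unit sphere. The scalar equation then becomes the forced wave map equation
\begin{equation}\label{WM}
  \square\phi+\bigl(\abs{\partial_t\phi}^2-\abs{\nabla\phi}^2\bigr)\phi=F-(F\cdot\phi)\phi,\qquad\abs\phi=1.
\end{equation}

\begin{theorem}\label{Sigma}
Let $M$ be as in Theorem \ref{Main}, and let $p\in\R^n$ be a unit vector. Suppose that $(\psi_0,\phi_0-p,\phi_1)\in\En$, $\abs{\phi_0}=1$ and $\phi_0\cdot\phi_1=0$. Then \eqref{WM}, coupled to the Dirac equation in \eqref{HY}, has a weak solution on $[0,\infty)\times\R^2$ with data $(\psi_0,\phi_0,\phi_1)$. It satisfies $\norm{(\psi,\phi-p,\partial_t\phi)(t)}_\En\le\exp(Ce^{Ct})$ for almost every $t$.
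\end{theorem}

The proof is in section \ref{G}. We make no claim about uniqueness or regularity of these solutions.

We close this section with two properties of \eqref{Dirac} that are used in the proofs.

\begin{lemma}\label{Flux}
A regular solution of \eqref{Dirac} satisfies $\norm{\psi(t)}=\norm{\psi(0)}$. For every cone function $q$ and every weight $h$,
$$
  \int_0^T\!\!\int h(q(y)-s)\abs{\Pi(-\nabla q)\psi}^2dy\,ds\le\frac12\norm h_{L^1}\norm{\psi(0)}^2.
$$
\end{lemma}

\begin{proof}
Since $m$ is Hermitian, $\partial_t\abs\psi^2+\partial_j\ip{\alpha^j\psi}{\psi}=0$. This gives the first claim. Put $H(u)=\int_{-\infty}^uh$, so that $0\le H\le\norm h_{L^1}$. Then
\begin{align*}
  \frac d{ds}\int H(q-s)\abs\psi^2dy
  &=-\int h(q-s)\ip{(1-\alpha\cdot\nabla q)\psi}{\psi}\,dy
  \\
  &=-2\int h(q-s)\abs{\Pi(-\nabla q)\psi}^2dy,
\end{align*}
and we integrate in $s$.
\end{proof}

\begin{lemma}\label{Square}
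A regular solution of \eqref{Dirac} satisfies
\begin{equation}\label{Second}
  \square\psi=G-m^2\psi,\qquad G=-i(\partial_tm-\alpha^j\partial_jm)\psi.
\end{equation}
For every unit vector $v$ we have, pointwise,
\begin{equation}\label{Null}
  \abs G\lesssim\abs{\partial_tm}\abs{\Pi(-v)\psi}+\abs{\nabla m+v\,\partial_tm}\abs\psi.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $\partial_t\psi=-\alpha\cdot\nabla\psi-im\psi$ in time and substitute the equation again. The terms $i(\alpha^jm+m\alpha^j)\partial_j\psi$ vanish, which leaves \eqref{Second}. By \eqref{Flip},
$$
  \partial_tm-\alpha^j\partial_jm=2(\partial_tm)\Pi(-v)-\alpha^j(\partial_jm+v_j\partial_tm),
$$
and this gives \eqref{Null}.
\end{proof}

\section{Proof of the bilinear estimate}\label{C}

This section proves Theorem \ref{Bilinear}. Choose a real $\chi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$. Define $S\colon L^2(\R^2)\to L^2([0,T]\times\R^2)$ by
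$$
  Sf=\ip{U_\pm(t)\chi_0(\abs D/N)\Pi_\pm f}{\beta\psi(t)}.
$$
This operator is bounded, because $\psi$ is bounded. We must show that $\norm{SS^*}\lesssim N\norm{\psi(0)}^2$.

Write $X=(t,x)$ and $Y=(s,y)$. The kernel of $SS^*$ is
$$
  \mathcal K(X,Y)=(2\pi)^{-2}N^2\ip{k_\pm(N(X-Y))\beta\psi(Y)}{\beta\psi(X)},
$$
where $k_\pm$ is as in Lemma \ref{Kernel} with $\chi=\chi_0^2$. This kernel is Hermitian, so it is enough to estimate it for $t>s$. Set
\begin{equation}\label{Coordinates}
  \tau=t-s,\qquad r=\abs{x-y},\qquad v=\frac{x-y}{\abs{x-y}}.
\end{equation}
Lemma \ref{Kernel} and \eqref{Flip} give
$$
  \abs{\mathcal K(X,Y)}\lesssim
  \frac{N^2\abs{\Pi(-v)\psi(X)}\abs{\Pi(-v)\psi(Y)}}{(1+N\abs{r-\tau})^2}
  +\frac{N^2\abs{\psi(X)}\abs{\psi(Y)}}{(1+N\tau)^{3/2}}.
$$
For $Z\in\{X,Y\}$ define
$$
  W_Z=\frac{N^2\abs{\Pi(-v)\psi(Z)}^2}{(1+N\abs{r-\tau})^2}+\frac{N^2\abs{\psi(Z)}^2}{(1+N\tau)^{3/2}}.
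$$
By the inequality $2ab\le a^2+b^2$, every $g\in L^2([0,T]\times\R^2)$ satisfies
$$
  \norm{S^*g}^2\lesssim\iint_{t>s}\bigl(\abs{g(X)}^2W_Y+\abs{g(Y)}^2W_X\bigr)\,dX\,dY.
$$
It therefore suffices to prove
\begin{equation}\label{Schur}
  \sup_X\int_{s<t}W_Y\,dY+\sup_Y\int_{t>s}W_X\,dX\lesssim N\norm{\psi(0)}^2.
\end{equation}

For the second term of $W_Z$, this follows from conservation of charge and $\int_0^\infty N^2(1+N\tau)^{-3/2}d\tau=2N$. For the first term we use Lemma \ref{Flux}. When $X$ is fixed, take $q(y)=-\abs{y-x}$. Then $\nabla q=v$ and $r-\tau=-(q(y)-s)-t$. When $Y$ is fixed, take $q(x)=\abs{x-y}$. Again $\nabla q=v$, and $r-\tau=(q(x)-t)+s$. In both cases the weight is a translate of $N^2(1+N\abs u)^{-2}$, whose integral is $2N$. This proves \eqref{Schur}.

\section{Proof of the density estimate}\label{D}

We turn to Theorem \ref{Density}. Constants in this section depend only on $d$ and $Q$. We first derive bounds that are polynomial in $\lambda$. They reduce \eqref{Dens} to $O(\log\lambda)$ dyadic frequencies, which we then treat more carefully.

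\subsection{Polynomial bounds}

Fix $t$, write $\lambda=\lambda(t)$, and take space-time norms over $[0,t]$. Let $Z=\norm\psi_{L^8L^4}$, which is finite. By H\"older's inequality and \eqref{Hyp1}, at each time in $[0,t]$,
$$
  \norm G_{4/3}+\norm{(m^2-m_0^2)\psi}_{4/3}\lesssim\lambda^2\norm\psi_4,
  \qquad\norm{m_0^2\psi}\lesssim\lambda^2.
$$
Hence $\norm{\square\psi}_{L^1H^{-1/2}}\lesssim\lambda^2(1+Z)$. The equation and the bound $\norm{\widetilde m\psi}_{4/3}\le\norm{\widetilde m}_4\norm\psi$ also give $\norm{\partial_t\psi(0)}_{H^{-1/2}}\lesssim\lambda$. By Lemma \ref{Strichartz} with $\sigma=1/2$,
\begin{equation}\label{Boot}
  \norm\psi_{L^\infty H^{1/2}}+\sup_NN^{1/8}\norm{P_N\psi}_{L^8L^4}\lesssim\lambda^2(1+Z).
\end{equation}
On the other hand, Bernstein's inequality and conservation of charge give $\norm{P_N\psi}_4\lesssim N^{1/2}$. Using this for $N\le L$ and \eqref{Boot} for $N>L$, we find
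$$
  Z\lesssim L^{1/2}+L^{-1/8}\lambda^2(1+Z)\qquad(L\ge1).
$$
Taking $L$ to be a large multiple of $\lambda^{16}$ yields $Z\lesssim\lambda^8$. Now \eqref{Boot} gives \eqref{Poly}, together with
\begin{equation}\label{Tail}
  \norm{P_N\psi}_{L^8([0,t];L^4)}\lesssim N^{-1/8}\lambda(t)^{10}.
\end{equation}

Define the nondecreasing functions
$$
  \mu(t)=\lambda(t)\sqrt{\log\lambda(t)},\qquad K(t)=\lambda(t)^{200}.
$$
We claim that at each time
\begin{equation}\label{Effective}
  \norm{m^j\psi}\lesssim\mu^j\qquad(j=1,2).
\end{equation}
This is a logarithmic bound of the type in \cite{BG}. To prove it, take $p=4\log\lambda\ge4$. By Lemma \ref{Sobolev} and interpolation,
$$
  \bigl\Vert\abs{\widetilde m}^j\psi\bigr\Vert
  \le\norm{\widetilde m}_{jp}^j\norm\psi_{2p/(p-2)}
  \lesssim(\sqrt p\,\lambda)^j\norm\psi^{1-4/p}\norm\psi_4^{4/p}.
$$
The last factor is $O(1)$ by \eqref{Poly}, since $\lambda^{40/p}=e^{10}$. As $\abs{m_0}\le\mu$, the claim follows. Consequently the quantities
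$$
  c_N(t)=\norm{P_N\psi}+\mu^{-1}\norm{P_N(m\psi)}+\mu^{-2}\norm{P_N(m^2\psi)}
$$
satisfy
\begin{equation}\label{Squaresum}
  \sum_Nc_N(t)^2\lesssim1\qquad(0\le t\le T).
\end{equation}

\subsection{Low and high frequencies}

It suffices to prove \eqref{Dens} for $t=T$. We decompose only the second factor, writing $\ip{\beta\psi}{\psi}=\sum_N\ip{\beta\psi}{P_N\psi}$.

For the frequencies $N\le\mu(t)$, Bernstein's inequality gives
$$
  \sum_{N\le\mu(t)}\norm{\ip{\beta\psi}{P_N\psi}}\lesssim\sum_{N\le\mu(t)}\norm{P_N\psi}_\infty\lesssim\mu(t)\le\lambda(t)\log\lambda(t).
$$

For the frequencies $N>K(t)$ we sum in $N$ last. The set $I_N=\{t\colon K(t)<N\}$ is empty or an initial subinterval of $[0,T]$, and $\lambda\le N^{1/200}$ on its closure. By \eqref{Poly} and \eqref{Tail},
$$
  \sum_N\int_{I_N}\norm\psi_4\norm{P_N\psi}_4\,dt\lesssim\sum_NN^{-1/8}N^{20/200}\lesssim1.
$$

There remain the frequencies in
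$$
  \mathcal J(t)=\{N\colon\mu(t)<N\le K(t)\}.
$$
This set has $O(\log\lambda(t))$ elements, all larger than $2$.

\subsection{Decomposition of the middle frequencies}

For $N\ge2$ introduce the half-waves
$$
  w_{N,\pm}=\frac12P_N\Pi_\pm\bigl(\psi\pm i\abs D^{-1}\partial_t\psi\bigr)
  =P_N\Pi_\pm\Bigl(\psi\pm\frac12\abs D^{-1}(m\psi)\Bigr).
$$
The two expressions agree by \eqref{Dirac}. The first one and \eqref{Second} give
\begin{equation}\label{Half}
  (\partial_t\pm i\abs D)w_{N,\pm}=\pm\frac i2\abs D^{-1}P_N\Pi_\pm(G-m^2\psi).
\end{equation}
The second one and Bernstein's inequality give
$$
  \norm{P_N\psi-w_{N,+}-w_{N,-}}_\infty\lesssim\norm{P_N(m\psi)}\le\mu c_N.
$$
By \eqref{Squaresum}, the sum of these errors over $\mathcal J(t)$ is $O(\mu\sqrt{\log\lambda})=O(\lambda\log\lambda)$. We may therefore replace $P_N\psi$ by $w_{N,\pm}$. From now on we fix the sign and write $w_N$.

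Set
$$
  \kappa_N(t)=\frac{\mu(t)^2}N,\qquad e_N(t,s)=\exp\Bigl(-\int_s^t\kappa_N(t')\,dt'\Bigr).
$$
Add $\kappa_Nw_N$ to both sides of \eqref{Half} and apply Duhamel's formula. This yields $w_N=w_N^0+w_N^1+w_N^2$, where
\begin{align*}
  w_N^0(t)&=e_N(t,0)U_\pm(t)w_N(0),
  \\
  w_N^1(t)&=\pm\frac i2\int_0^te_N(t,s)U_\pm(t-s)\abs D^{-1}P_N\Pi_\pm G(s)\,ds,
  \\
  w_N^2(t)&=\int_0^te_N(t,s)U_\pm(t-s)g_N(s)\,ds,
\end{align*}
and
$$
  g_N=\kappa_Nw_N\mp\frac i2\abs D^{-1}P_N\Pi_\pm(m^2\psi).
$$
Both $w_N(0)$ and $g_N(s)$ lie in the range of $\Pi_\pm$ and have the Fourier support required in Theorem \ref{Bilinear}. It remains to bound
$$
  \Sigma_j=\int_0^T\Bigl\Vert\sum_{N\in\mathcal J(t)}\ip{\beta\psi(t)}{w_N^j(t)}\Bigr\Vert\,dt\qquad(j=0,1,2).
$$

\subsection{The term $\Sigma_0$}

Only the frequencies $\mu(0)<N\le K(T)$ occur, and there are $O(\log\lambda(T))$ of them. By Theorem \ref{Bilinear} and $T\le1$, each contributes at most a constant times
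$$
  N^{1/2}\norm{w_N(0)}\lesssim\norm{\psi(0)}_{H^{1/2}}+N^{-1/2}\mu(0)\le\lambda(0)+\mu(0)^{1/2}\lesssim\lambda(0).
$$
Thus $\Sigma_0\lesssim\lambda(0)\log\lambda(T)$.

\subsection{The term $\Sigma_1$}

We claim the pointwise bound
\begin{equation}\label{Pointwise}
  \sum_{N\in\mathcal J(t)}\abs{w_N^1(t,x)}\lesssim\lambda(t)\log\lambda(t).
\end{equation}
Since $\norm{\psi(t)}\le Q$, it implies $\Sigma_1\lesssim\int_0^T\lambda\log\lambda\,dt$.

Fix $(t,x)$, write $K=K(t)$, and use the notation \eqref{Coordinates}. By Lemma \ref{Kernel}, scaling, and $e_N\le1$,
$$
  \abs{w_N^1(t,x)}\lesssim\int_0^t\!\!\int\frac{N\abs{G(s,y)}}{(1+N\tau)^{1/2}(1+N\abs{r-\tau})^2}\,dy\,ds.
$$
We sum the kernels before applying the Cauchy--Schwarz inequality; this is what limits the loss to one logarithm. For $N\le K$ we have $N(1+N\tau)^{-1/2}\le N^{1/2}(K^{-1}+\tau)^{-1/2}$. Also
$$
  \sum_{N\le K}\frac{N^{1/2}}{(1+N\abs z)^2}\lesssim\frac1{(K^{-1}+\abs z)^{1/2}(1+\abs z)}.
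$$
Indeed, the sum is $O(\min(K,1/\abs z)^{1/2})$ for $\abs z\le1$, and $O(\abs z^{-2})$ for $\abs z\ge1$. Hence the left side of \eqref{Pointwise} is bounded by a constant times
\begin{equation}\label{Summed}
  \int_0^t\!\!\int\eta(\tau)^{1/2}\zeta(r-\tau)^{1/2}\abs{G(s,y)}\,dy\,ds,
\end{equation}
where
$$
  \eta(\tau)=\frac1{K^{-1}+\tau},\qquad\zeta(z)=\frac1{(K^{-1}+\abs z)(1+\abs z)^2}.
$$
Both $\int_0^1\eta$ and $\int_\R\zeta$ are $O(\log K)$.

Now apply \eqref{Null} with $v=(x-y)/\abs{x-y}$. By the Cauchy--Schwarz inequality, \eqref{Summed} is bounded by a constant times
\begin{multline*}
  \Bigl(\iint\eta(\tau)\abs{\partial_sm}^2\Bigr)^{1/2}\Bigl(\iint\zeta(r-\tau)\abs{\Pi(-v)\psi}^2\Bigr)^{1/2}
  \\
  +\Bigl(\iint\eta(\tau)\abs\psi^2\Bigr)^{1/2}\Bigl(\iint\zeta(r-\tau)\abs{\nabla m+v\,\partial_sm}^2\Bigr)^{1/2},
\end{multline*}
all integrals being over $[0,t]\times\R^2$. By \eqref{Hyp1} and conservation of charge, the two integrals containing $\eta$ are $O(\lambda(t)^2\log K)$ and $O(\log K)$, respectively. For the other two, take $q(y)=-\abs{y-x}$ and $h(u)=\zeta(u+t)$. Then $\nabla q=v$ and $h(q(y)-s)=\zeta(r-\tau)$. By Lemma \ref{Flux} and \eqref{Hyp2}, these integrals are $O(\log K)$ and $O(\lambda(t)^2\log K)$, respectively. Since $\log K=200\log\lambda(t)$, we obtain \eqref{Pointwise}.

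\subsection{The term $\Sigma_2$}

If $N\in\mathcal J(t)$ and $s\le t$, then $N>\mu(s)$. Hence $\norm{w_N(s)}\lesssim c_N(s)$, and so
$$
  \norm{g_N(s)}\lesssim N^{-1}\mu(s)^2c_N(s).
$$
Because $\kappa_N$ is nondecreasing, $e_N(t,s)\le e^{-\kappa_N(s)(t-s)}$. Therefore
$$
  \norm{e_N(\cdot,s)}_{L^2(s,T)}\le\min\bigl(1,N^{1/2}/\mu(s)\bigr).
$$
Using Minkowski's inequality, then the Cauchy--Schwarz inequality in $t$ and Theorem \ref{Bilinear}, we get
\begin{align*}
  \Sigma_2
  &\le\int_0^T\sum_{N>\mu(s)}\int_s^Te_N(t,s)\norm{\ip{\beta\psi(t)}{U_\pm(t-s)g_N(s)}}\,dt\,ds
  \\
  &\lesssim\int_0^T\sum_{N>\mu(s)}\min\Bigl(1,\frac{N^{1/2}}{\mu(s)}\Bigr)N^{1/2}\norm{g_N(s)}\,ds
  \\
  &\lesssim\int_0^T\mu(s)\sum_N\min\Bigl(\frac{\mu(s)}{N^{1/2}},1\Bigr)c_N(s)\,ds.
\end{align*}
By \eqref{Squaresum}, the last sum is $O(\sqrt{\log\mu(s)})$. Since $\mu\sqrt{\log\mu}\lesssim\lambda\log\lambda$, we conclude that $\Sigma_2\lesssim\int_0^T\lambda\log\lambda\,ds$. This finishes the proof of Theorem \ref{Density}.

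\section{Proof of the energy bound}\label{E}

We now deduce Theorem \ref{Energy}. Constants have the same dependence as $A$. Suppose first that $T\le1$, and set
$$
  \Lambda(t)=R(0)+\int_0^t\norm{F(s)}\,ds.
$$
The density $e$ of $E$ satisfies
$$
  \partial_te=\partial_j(\partial_t\phi\cdot\partial_j\phi)+\partial_t\phi\cdot F.
$$
Since $V\ge0$, this gives $E'\le\sqrt{2E}\norm F$. Hence $\sqrt{2E(t)}\le\Lambda(t)$ and $\norm{\phi(t)}\le2\Lambda(t)$.

Next let $q$, $h$ and $H$ be as in Lemma \ref{Flux} and its proof. Using $\abs{\nabla q}=1$, we compute
\begin{multline*}
  \frac d{ds}\int H(q-s)e\,dy
  =-\int h(q-s)\Bigl(\frac12\abs{\nabla\phi+\nabla q\,\partial_s\phi}^2+V(\phi)\Bigr)dy
  \\
  +\int H(q-s)\,\partial_s\phi\cdot F\,dy.
\end{multline*}
Integrating, and using $V\ge0$ once more, we obtain
\begin{align*}
  \int_0^t\!\!\int h(q-s)\abs{\nabla\phi+\nabla q\,\partial_s\phi}^2dy\,ds
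  &\le\norm h_{L^1}\Bigl(2E(0)+2\int_0^t\Lambda\Lambda'\,ds\Bigr)
  \\
  &\le\norm h_{L^1}\Lambda(t)^2.
\end{align*}
By the chain rule and the boundedness of $M'$, the hypotheses of Theorem \ref{Density} hold with $m=M(\phi)$, $m_0=M(0)$ and $\lambda=C\Lambda$.

Expand $\partial_aM(\phi)$ in a fixed basis $\{\beta_l\}$ of $\Mass$. The coefficients are bounded, so $\abs F\lesssim\sum_l\abs{\ip{\beta_l\psi}{\psi}}$. Now \eqref{Dens} gives
$$
  \Lambda(t)\lesssim R(0)\log\Lambda(t)+\int_0^t\Lambda\log\Lambda\,ds.
$$
Since $\log\Lambda\le\Lambda^{1/2}$, Young's inequality yields
$$
  \Lambda(t)\le y(t):=CR(0)^2+C\int_0^t\Lambda\log\Lambda\,ds.
$$
Then $y'\le Cy\log y$, and so $\log y(t)\le e^C\log y(0)$. By \eqref{Poly} and the bounds on $E$ and $\norm\phi$, we also have $R(t)\lesssim\Lambda(t)^{10}$. As $R(0)\ge3$, it follows that $\log R(t)\le A\log R(0)$ on $[0,T]$, for some $A\ge1$.

For general $T$ we repeat this on consecutive unit intervals. The constant $A$ is the same at each step, because the charge is conserved.

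\section{Proof of global well-posedness}\label{F}

This section proves Theorem \ref{Main}; constants may now depend on $V$ and $M$. It suffices to consider $t\ge0$, since $(\overline{\psi}(-t),\phi(-t))$ solves a system of the same form, with $\alpha$ and $M$ replaced by $-\overline\alpha$ and $\overline M$.

\subsection{Local theory}

For $T\le1$, let $\mathcal X_T$ be the space of $(\psi,\phi)$ with $(\psi,\phi,\partial_t\phi)\in C([0,T];\En)$ and $\phi\in L^8L^\infty$. By Lemma \ref{Strichartz} with $\sigma=1$ and Bernstein's inequality,
\begin{equation}\label{Linfty}
  \norm\phi_{L^8L^\infty}\lesssim\sum_NN^{1/2}\norm{P_N\phi}_{L^8L^4}
  \lesssim\norm{\phi(0)}_{H^1}+\norm{\partial_t\phi(0)}+\norm{\square\phi}_{L^1L^2}.
\end{equation}
Thus the linear Dirac and wave equations, with data in $\En$ and sources in $L^1(H^{1/2}\times L^2)$, have solutions bounded in $\mathcal X_T$.

We use the product estimate
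$$
  \norm{gf}_{H^{1/2}}\lesssim\bigl(\norm g_\infty+\norm{\nabla g}\bigr)\norm f_{H^{1/2}}.
$$
It follows from the characterization of $H^{1/2}$ by differences, together with the embeddings $\dot H^1\subset\dot B^{1/2}_{4,2}$ and $H^{1/2}\subset L^4$.

Let $(\psi,\phi)$ and $(\widetilde\psi,\widetilde\phi)$ have norm at most $B$ in $H^{1/2}\times H^1$, and set
$$
  \delta=\Vert\psi-\widetilde\psi\Vert_{H^{1/2}}+\Vert\phi-\widetilde\phi\Vert_{H^1}.
$$
Since $M'$ and $M''$ are bounded, the product estimate and $H^{1/2}\subset L^4$ give
\begin{multline*}
  \Vert M(\phi)\psi-M(\widetilde\phi)\widetilde\psi\Vert_{H^{1/2}}+\Vert F(\psi,\phi)-F(\widetilde\psi,\widetilde\phi)\Vert
  \\
  \le C_B\bigl((1+\norm\phi_\infty)\delta+\Vert\phi-\widetilde\phi\Vert_\infty\bigr).
\end{multline*}
For the potential, Lemma \ref{Sobolev} shows that
$$
  \bigl\Vert e^{\varepsilon\abs\phi^2}-1\bigr\Vert_4\le\sum_{j\ge1}\frac{\varepsilon^j\norm\phi_{8j}^{2j}}{j!}\le\sum_{j\ge1}\frac{(C\varepsilon jB^2)^j}{j!}\le1
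$$
if $\varepsilon=\varepsilon(B)$ is small. By \eqref{Growth},
$$
  \abs{V'(z)-V'(\widetilde z)}\le C_\varepsilon\abs{z-\widetilde z}\bigl(e^{\varepsilon\abs z^2}+e^{\varepsilon\abs{\widetilde z}^2}\bigr).
$$
Hence $\Vert V'(\phi)-V'(\widetilde\phi)\Vert\le C_B\delta$. Since $V(0)=0$ and $V'(0)=0$, this also shows that $\int V(\phi)\,dx$ is Lipschitz on bounded subsets of $H^1$.

The nonlinearity therefore vanishes at zero and is Lipschitz from the ball of radius $B$ in $\mathcal X_T$ to $L^1(H^{1/2}\times L^2)$, with constant $C_BT^{7/8}$. The contraction principle gives a local solution, on a time interval depending only on the norm of the data, with Lipschitz dependence on the data. Any solution in $C([0,T];\En)$ has $\square\phi\in L^\infty L^2$, and so lies in $\mathcal X_T$ by \eqref{Linfty}. This gives uniqueness in $C([0,T];\En)$. By iteration, the Lipschitz estimate holds on every compact time interval on which two solutions exist. Its constant depends only on the length of the interval and on their bounds in $\En$.

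\subsection{Persistence of regularity}

Consider a solution in $C([0,T];\En)$ whose data belong to every $H^k$. Its spatial translates are solutions with the same bounds. Applying the Lipschitz estimate to the solution and its translates, we see that its difference quotients are bounded in $L^\infty\En$. Thus $\psi\in L^\infty H^{3/2}$ and $\phi\in L^\infty H^2$, so both are bounded functions.

The nonlinearity is a smooth function of $(\psi,\phi)$ vanishing at the origin. By the Moser estimates, for each $k\ge2$ the local solution in $H^k\times H^{k+1}\times H^k$ continues as long as $\norm\psi_\infty+\norm\phi_\infty$ stays bounded; see \cite[Chapter 16]{Taylor}. Hence the solution is regular on $[0,T]$.

\subsection{Conclusion}

On bounded subsets of $\En$ the quantity $R$ is bounded, and $R$ controls the norm of $\En$. By Theorem \ref{Energy} and the two preceding subsections, data belonging to every $H^k$ have global regular solutions, and these satisfy the stated bound.

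Given data in $\En$, approximate them by truncation in frequency. The corresponding solutions are uniformly bounded in $C([0,T];\En)$ for each $T$, so they converge there by the Lipschitz estimate. This proves part (1). It also shows that Theorem \ref{Energy} remains valid for the solutions of part (1).

For part (2), multiply the data by a smooth cutoff equal to $1$ on $\abs x\le L$, and solve globally. By finite speed of propagation for smooth solutions, the result is independent of the cutoff in the region $\abs x+\abs t<L$. Letting $L\to\infty$ gives a global smooth solution, and the same local uniqueness shows that there is no other.

\section{Proof of existence for the sigma model}\label{G}

We prove Theorem \ref{Sigma} by the penalization method of Shatah \cite{Shatah}. Apply Theorem \ref{Main} to the unknown $\phi-p$, with the potential $V_k=k(\abs\phi^2-1)^2$ and the given data. Call the solution $(\psi_k,\phi_k)$ and its source term $F_k$.

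The initial potential energy vanishes, so $R(0)$ is independent of $k$. By Theorem \ref{Energy}, $(\psi_k,\phi_k-p,\partial_t\phi_k)$ satisfies the asserted bound uniformly in $k$. Moreover, $\Vert\abs{\phi_k}^2-1\Vert=O(k^{-1/2})$ on bounded time intervals. On such intervals, $\partial_t\psi_k$ is bounded in $H^{-1/2}$ and $F_k$ is bounded in $L^2$.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence of $(\psi_k,\phi_k)$ converges to a limit $(\psi,\phi)$, almost everywhere and in $C([0,T];L^2_{\mathrm{loc}})$ for every $T$. Then $\nabla_{t,x}\phi_k\to\nabla_{t,x}\phi$ and $F_k\to F$ weakly in $L^2_{\mathrm{loc}}$. The limit satisfies $\abs\phi=1$, the asserted bound, and the Dirac equation with datum $\psi_0$.

Since $V_k'(\phi_k)$ is parallel to $\phi_k$, we have
$$
  \partial^\nu(\phi_k\wedge\partial_\nu\phi_k)=\phi_k\wedge F_k,
$$
where indices are raised so that $\partial^\nu\partial_\nu=\square$. Each product has one strongly and one weakly convergent factor. Hence $\phi$ satisfies the same equation weakly, with initial value $\phi_0\wedge\phi_1$ for $\phi\wedge\partial_t\phi$.

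By density we may test this equation with $\phi\wedge\theta$, where $\theta\in C_c^\infty([0,\infty)\times\R^2;\R^n)$. Because $\abs\phi=1$,
\begin{align*}
  (\phi\wedge\partial^\nu\phi)\cdot\partial_\nu(\phi\wedge\theta)
  &=\partial^\nu\phi\cdot\partial_\nu\theta-(\partial^\nu\phi\cdot\partial_\nu\phi)(\phi\cdot\theta),
  \\
  (\phi\wedge F)\cdot(\phi\wedge\theta)&=\bigl(F-(F\cdot\phi)\phi\bigr)\cdot\theta.
\end{align*}
The boundary term is $(\phi_0\wedge\phi_1)\cdot(\phi_0\wedge\theta(0))=\phi_1\cdot\theta(0)$. We thus obtain the weak form of \eqref{WM} with the prescribed data.

\section{Proof of the kernel estimate}\label{H}

It remains to prove Lemma \ref{Kernel}. Let $r=\abs x$, and write $\xi=\rho(v\cos\theta+v^\perp\sin\theta)$. Then
$$
  \Pi(\xi/\abs\xi)=\frac{1+\cos\theta}2\,\Pi(v)+\frac{1-\cos\theta}2\,\Pi(-v)+\frac{\sin\theta}2\,\alpha\cdot v^\perp.
$$
The last term is odd in $\theta$ and does not contribute to $k_+$. In terms of Bessel functions, the other two terms give
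\begin{align*}
  a_+&=\pi\int_0^\infty e^{-it\rho}(J_0+iJ_1)(r\rho)\,\chi(\rho)\rho\,d\rho,
  \\
  b_+&=\pi\int_0^\infty e^{-it\rho}(J_0-iJ_1)(r\rho)\,\chi(\rho)\rho\,d\rho.
\end{align*}
The substitution $\xi\to-\xi$ shows that $a_-=\overline{a_+}$ and $b_-=\overline{b_+}$, so we need only consider the plus sign.

If $r\le1$, four integrations by parts give $\abs{a_+}+\abs{b_+}\lesssim(1+t)^{-4}$, which suffices.

For $r\ge1$ we use the standard asymptotics of Bessel functions \cite[Chapter VIII]{Stein}. For $z>0$ bounded away from zero,
\begin{gather*}
  J_\nu(z)=e^{iz}\sigma_\nu(z)+e^{-iz}\overline{\sigma_\nu(z)},
  \\
  \sigma_\nu(z)=(2\pi z)^{-1/2}e^{-i(\nu\pi/2+\pi/4)}+O(z^{-3/2}),
\end{gather*}
and the $j$th derivative of the remainder is $O(z^{-3/2-j})$. The leading terms cancel in $\sigma_0-i\sigma_1$. Integrating by parts four times against the phases $\rho(r-t)$ and $-\rho(r+t)$, we therefore get
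\begin{align*}
  \abs{a_+}&\lesssim r^{-1/2}(1+\abs{r-t})^{-4}+(1+r+t)^{-4},
  \\
  \abs{b_+}&\lesssim r^{-3/2}(1+\abs{r-t})^{-4}+(1+r+t)^{-4}.
\end{align*}
Since $1+t\le2r(1+\abs{r-t})$, these bounds imply the lemma.

\end{document}
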